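\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,epigraph}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P^*}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\ind}{I^e}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sw}{S^{loc}}

\begin{document}

\title[Three signs of a real line]{Three signs of a real line\\ and one matrix of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finashin and Kharlamov proved that the local Euler number of a real line on a real hypersurface of degree $2n-1$ in $P^{n+1}$ equals both its Welschinger weight and its Segre index. We give a short proof of both equalities, for all $n\ge2$ and all lines with balanced normal bundle. A splitting of this bundle is read as a matrix of linear forms on a plane in which the line lies as a conic. Each of the three signs is then the parity of the number of points inside the conic where the matrix drops rank.
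\end{abstract}

\maketitle

\epigraph{Noli turbare circulos meos.}{Attributed to Archimedes}

\section{Introduction}

\subsection{The subject}
An equation of a real hypersurface $X\subset P^{n+1}$ of degree $2n-1$, $n\ge2$, defines a section of $\operatorname{Sym}^{2n-1}(\tau^*)$ over the Grassmannian of lines, $\tau$ being the tautological bundle. A real line $l\subset X$ which is a simple zero of this section has a local Euler number $\ind(l,X)=\pm1$. For generic $X$ these numbers add up to $(2n-1)!!$, see \cite{abundance,OT}.

S.~Finashin and V.~Kharlamov \cite{FK} attached two other signs to such a line. The {\it Welschinger weight} $W(l,X)$ measures the twisting of a framing along $l_\R$. The {\it Segre index} $S(l,X)$ is a product of signs of involutions of $l$, one for each real $(n-3)$-dimensional $(2n-4)$-secant of a rational curve associated with $(l,X)$. Their main result is
\[
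W(l,X)=\ind(l,X)=S(l,X).
\]
They prove it by two wall-crossing arguments, which require a study of the discriminant, deformations of unbalanced bundles, Castelnuovo's formula, and several irreducibility and transversality statements on spaces of secants.

For general $X$, the equality $\ind=S$ was extended to perfect fields of characteristic $\ne2$ by F.~Espreafico, S.~McKean and S.~Pauli \cite{EMP}, after the cases $n=2$ \cite{KW} and $n=3$ \cite{Pauli}. They start from the description of a generic curve by a plane conic and $\binom n2$ points, given in \cite[Section 6]{FK}. They show that two functions of these data have the same zeros, and then compare their values at one point. Welschinger weights are not treated there.

In this paper the points are obtained from the line by a formula, and all three signs are computed directly. A splitting of the normal bundle of $l$ in $X$ is an $n\times(n-1)$ matrix of binary quadratic forms. Replacing $u^2,uv,v^2$ by independent variables turns it into a matrix $\Phi$ of linear forms on $P^2$, and turns $l$ into a conic. Let $\nu$ be the number of real points inside the conic where $\Phi$ drops rank. Then $\ind=(-1)^\nu$ by evaluating one determinant in two ways. Next, $W=(-1)^\nu$ because $\Phi$ extends the framing to the interior of the conic with $\nu$ singular points. Finally, $S=(-1)^\nu$ because the points where $\Phi$ drops rank are the centers of the Segre involutions. This proves the result of \cite{FK} in full (Theorems \ref{EW} and \ref{ES}), including the cases of multiple secants and of infinitely many secants. It also shows that $W$ and $S$ are well defined.

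\subsection{Structure of the paper}
The matrix $\Phi$ is introduced in Section \ref{matrix}. Sections \ref{euler}, \ref{welsch} and \ref{segre} compute $\ind$, $W$ and $S$, respectively. Section \ref{remarks} records two by-products.

\subsection{Conventions}
Varieties are complex, and $Y_\R$ is the real locus of a real variety $Y$. We write $V_k$ for the space of forms of degree $k$ in $u,v$, and $R_k$ for that of forms of degree $k$ in $z_0,z_1,z_2$. The coefficients are real in Section \ref{euler} and complex in Section \ref{segre}.

\subsection{Acknowledgements}
The proof takes only definitions from \cite{FK}, but several of its ideas have earlier sources. The conic with $\binom n2$ points, the formula $S=(-1)^\nu$ for generic curves, and the monomial example used in Proposition \ref{formula} are due to \cite{FK}. The expression of the Jacobian, up to squares, as a product over these points is due to \cite{EMP}. Subsection \ref{background} is standard, cf.\ \cite{Harris,FK}. Presenting $\binom n2$ points by a matrix of linear forms belongs to the Hilbert--Burch theory, and the subspaces of codimension $2$ attached to such points are known from the geometry of White surfaces \cite{DK}. The matrix $K$ of Section \ref{euler} is the usual determinantal representation of a conic; see \cite{ES} for the role of such representations in computing resultants. Section \ref{welsch} applies the classical description of the second Stiefel--Whitney class as an obstruction \cite[\S12]{MS}.

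\section{\`A l'ombre d'une conique}\label{matrix}

\subsection{Background}\label{background}
Let $X$ be non-singular along a real line $l\subset X$. Choose real coordinates $u,v,x_1,\dots,x_n$ with $l=\{x_1=\dots=x_n=0\}$. The equation of $X$ is
\[
F\equiv x_1p_1+\dots+x_np_n \mod (x_1,\dots,x_n)^2,
\]
where $p=(p_1,\dots,p_n)$ is a row of real forms in $V_{2n-2}$ without common zeros. It defines a parametrized curve $C=[p_1:\dots:p_n]\colon P^1\to P^{n-1}$.

The restriction of $F$ to a nearby line $x_i=\alpha_iu+\beta_iv$ is, to first order, $\sum(\alpha_iu+\beta_iv)p_i$. So the Jacobi matrix at $l$ of the section defined by $F$ is the $2n\times2n$ matrix $A_C$ whose columns are
\[
up_1,\ vp_1,\ \dots,\ up_n,\ vp_n,
\]
written in the basis $u^{2n-1},u^{2n-2}v,\dots,v^{2n-1}$. If it is invertible, then, with the orientation convention of \cite{FK},
\[
\ind(l,X)=\sgn\det A_C .
\]

The normal bundle $N_l$ of $l$ in $X$ is the kernel of $p\colon\OO(1)^n\to\OO(2n-1)$. It has rank $n-1$ and degree $1-n$, and $H^0(N_l)=\ker A_C$. Since $N_l$ is a sum of line bundles, $\det A_C\ne0$ if and only if $N_l\cong\OO(-1)^{n-1}$, that is, $N_l$ is {\it balanced}. We assume this from now on, and denote by $\PP$ the space of real curves $C$ with $\det A_C\ne0$.

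\subsection{The matrix}
A real splitting of $N_l$, given by any real basis of $H^0(N_l(1))$, yields an exact sequence of vector bundles on $l=P^1$,
\begin{equation}\label{normal}
0\to\OO(-1)^{n-1}\xrightarrow{\ \varphi\ }\OO(1)^n\xrightarrow{\ p\ }\OO(2n-1)\to0 .
\end{equation}
Here $\varphi=u^2\Phi_0+uv\,\Phi_1+v^2\Phi_2$, where the $\Phi_j$ are real $n\times(n-1)$ matrices. Put
\[
\Phi(z)=z_0\Phi_0+z_1\Phi_1+z_2\Phi_2 .
\]
A change of splitting multiplies $\Phi$ on the right by a constant invertible matrix.

The map $[u:v]\mapsto[u^2:uv:v^2]$ identifies $l$ with the conic $Q\subset P^2$ defined by
\[
q=z_1^2-z_0z_2 .
\]
Its real locus bounds the disc $\Omega=\{q\le0\}\subset P^2_\R$. For a form $a$ in $z$ we write $a|_Q=a(u^2,uv,v^2)$. Thus $\Phi|_Q=\varphi$, and $\Phi$ has rank $n-1$ at each point of $Q$.

Let $f=(f_1,\dots,f_n)$, $f_i\in R_{n-1}$, be the row of signed maximal minors of $\Phi$, so that $f\cdot y=\det(\Phi\,|\,y)$ for every column $y$. The rows $f|_Q$ and $p$ vanish nowhere and annihilate $\varphi$, so they differ by a constant real factor. We rescale $F$ to have
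\[
p=f|_Q .
\]
Consider the real schemes
\[
B=\{f_1=\dots=f_n=0\}\subset P^2\smallsetminus Q,\qquad
Z=\{(z,t)\mid\Phi(z)t=0\}\subset P^2\times P^{n-2}.
\]
We call $C\in\PP$ {\it ordinary} if $Z$ is finite. We shall see in Proposition \ref{dictionary} that this means that $C$ has finitely many secants.

\begin{lemma}\label{density}
The matrix $\Phi$ of any $C\in\PP$ is a limit of matrices $\Phi'$ of ordinary curves $C'\in\PP$, and these curves tend to $C$.
\end{lemma}

\begin{proof}
Any real matrix of linear forms $\Phi'$ close to $\Phi$ has rank $n-1$ along the compact curve $Q$. So $\varphi'=\Phi'|_Q$ and its row of minors $p'$ form an exact sequence \eqref{normal}, and $C'=[p']$ is a point of $\PP$ close to $C$. The rows of $\Phi'$ give $n$ arbitrary real bilinear equations on the $n$-dimensional variety $P^2\times P^{n-2}$. The real bilinear forms that vanish at a given point form a proper subspace. Hence we can choose the rows one by one, arbitrarily close to those of $\Phi$, so that no equation vanishes on a component of the zero set of the preceding ones. Then the common zero set is finite.
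\end{proof}

\subsection{The local model}

\begin{lemma}\label{local}
Let $C$ be ordinary. Near each $b\in B$, invertible row and column operations with regular coefficients, real if $b$ is real, bring $\Phi$ to the form
\begin{equation}\label{model}
\begin{pmatrix} I_{n-2}&0\\0&g_1\\0&g_2\end{pmatrix}.
\end{equation}
The projection $Z\to B$ is an isomorphism of schemes. In particular, $B$ is finite.
\end{lemma}

\begin{proof}
The fiber of $Z$ over $b$ is the projectivized kernel of $\Phi(b)$. It is finite and non-empty, so $\Phi(b)$ has rank $n-2$, and Gaussian elimination gives \eqref{model}. After these operations $B$ is given by $g_1=g_2=0$, and $Z$ by $t_1=\dots=t_{n-2}=g_1=g_2=0$.
\end{proof}

For ordinary $C$ we put
\[
m(b)=\dim_\C\OO_{P^2,b}/(g_1,g_2),\qquad \nu=\sum_{b\in B\cap\Omega}m(b).
\]

\section{Proof of $\ind(l,X)=(-1)^\nu$}\label{euler}

In this section $C$ is ordinary.

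\subsection{Interpolation}
Choose a real linear form $h$ that vanishes at no point of $B$. Let $\R[B]$ be the real coordinate ring of $B$ in the affine plane $h\ne0$, and let $\rho_k\colon R_k\to\R[B]$ send $a$ to the restriction of $a/h^k$.

\begin{lemma}\label{interpolation}
The map $\rho_{n-2}$ is bijective, and $f_1,\dots,f_n$ is a basis of $\ker\rho_{n-1}$.
\end{lemma}

\begin{proof}
Let $\mathcal I_B$ be the ideal sheaf of $B$. The sequence of sheaves on $P^2$
\[
0\to\OO(-1)^{n-1}\xrightarrow{\ \Phi\ }\OO^n\xrightarrow{\ f\ }\mathcal I_B(n-1)\to0
\]
is exact. This is clear outside $B$. In the model \eqref{model} we have $f=(0,\dots,0,-g_2,g_1)$, and exactness holds because $g_1$ and $g_2$, having an isolated common zero, are coprime. All cohomology groups of $\OO(-1)$ and $\OO(-2)$ on $P^2$ vanish. Therefore the $f_i$ form a basis of $H^0(\mathcal I_B(n-1))$, which is the second claim. Twisting by $\OO(-1)$ gives $H^0(\mathcal I_B(n-2))=H^1(\mathcal I_B(n-2))=0$, which yields the first.
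\end{proof}

\subsection{One determinant in two ways}

\begin{proposition}\label{formula}
There is a real number $c\ne0$ such that
\begin{equation}\label{product}
\det A_C=c^2\prod_{b\in B}\left(\frac{q(b)}{h(b)^2}\right)^{m(b)} .
\end{equation}
\end{proposition}

\begin{proof}
Consider the sequence
\[
0\to R_{n-2}^{\oplus2}\xrightarrow{\ K\ }R_{n-1}^{\oplus2}\xrightarrow{\ \pi\ }V_{2n-1}\to0,
\]
where
\[
K=\begin{pmatrix}z_1&-z_2\\-z_0&z_1\end{pmatrix},\qquad \pi(a,a')=u\,a|_Q+v\,a'|_Q .
\]
It is exact: $\pi K=0$, the map $\pi$ is onto, $K$ is injective since $\det K=q$, and $2\dim R_{n-1}-2\dim R_{n-2}=2n$.

By the {\it double} of a list of forms $a_1,a_2,\dots$ we mean the list $(a_1,0)$, $(0,a_1)$, $(a_2,0)$, $(0,a_2),\dots$. Determinants in $R_{n-1}$ and $R_{n-1}^{\oplus2}$ are taken with respect to a fixed monomial basis and its double. Let $e_1,\dots,e_r$ be the monomials of $R_{n-2}$, and let $\Delta$ be the determinant of the list
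\begin{equation}\label{list}
(f_1,0),(0,f_1),\dots,(f_n,0),(0,f_n),\quad K(e_1,0),K(0,e_1),\dots,K(e_r,0),K(0,e_r).
\end{equation}

The last $2r$ vectors form a basis of $\ker\pi$ that does not depend on $C$, while $\pi$ sends the first $2n$ vectors to the columns of $A_C$. Hence
\[
\Delta=\varepsilon\det A_C,
\]
where the constant $\varepsilon$ depends only on $n$.

On the other hand, $\rho_{n-1}(he_j)=\rho_{n-2}(e_j)$. So, by Lemma \ref{interpolation}, the forms $f_1,\dots,f_n,he_1,\dots,he_r$ are a basis of $R_{n-1}$. If $c$ is its determinant, then its double has determinant $c^2$. In this doubled basis the list \eqref{list} has a block triangular matrix. The first diagonal block is $I_{2n}$. Applying $\rho_{n-1}$, we see that the second is the matrix of the operator $K/h$ on $\R[B]^{\oplus2}$. Filter $\R[B]\otimes\C$ by ideals with one-dimensional quotients. This makes the operator block triangular with $2\times2$ blocks $K(b)/h(b)$, where each $b\in B$ occurs $m(b)$ times. Thus $\Delta$ equals the right-hand side of \eqref{product}.

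It remains to find $\varepsilon$. Both computations used only the relation $p=f|_Q$ and the conclusions of Lemma \ref{interpolation}. These conclusions are evident for
\[
f_i=z_0^{n-i}z_2^{i-1},\qquad h=z_1,\qquad \R[B]=\R[z_0,z_2]/(z_0,z_2)^{n-1}.
\]
In this case $A_C$ is the identity matrix, $c=\pm1$, and $q/h^2=1$ at the only point $[0:1:0]$ of $B$. So $\varepsilon=1$.
\end{proof}

\begin{cor}\label{parity}
If $C$ is ordinary, then $\ind(l,X)=(-1)^\nu$.
\end{cor}

\begin{proof}
A pair of conjugate imaginary points contributes a positive factor to \eqref{product}. For a real point $b\in B$, the number $q(b)/h(b)^2$ is negative exactly when $b\in\Omega$.
\end{proof}

\section{Welschinger retrouv\'e}\label{welsch}

\subsection{The weight}
Let $\FF$ be the space of real $n\times(n-1)$ matrices of rank $n-1$. Orthonormalizing the columns and completing them to a positive basis is a homotopy equivalence $\FF\to\SO_n$. So $H_1(\FF)=\pi_1(\SO_n)$ is $\Z$ for $n=2$ and $\Z/2$ for $n\ge3$, and there is a unique non-zero homomorphism $w\colon H_1(\FF)\to\Z/2$. By uniqueness, $w$ is invariant under left and right multiplication by constant invertible matrices.

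We recall the definition from \cite{FK}. At a point of $l_\R$, each summand of a real splitting of $N_l$ determines a plane through $l$, and this plane meets $\{u=v=0\}=P^{n-1}_\R$ at one point. As we go around $l_\R$, these points describe $n-1$ loops. Their lifts to $S^{n-1}\subset\R^n$ form a loop $s$ in $\FF$, and the {\it Welschinger weight} is $W(l,X)=(-1)^{w(s)}$.

The points in question are represented by the columns of $\varphi(u,v)$. Since $\varphi$ is quadratic, its value for $u^2+v^2=1$ depends only on $[u:v]$. So it provides the loop $s$, up to the lengths of the columns. Placing $\Omega$ in the affine plane $z_0+z_2=1$, we obtain
\begin{equation}\label{weight}
W(l,X)=(-1)^{w(\Phi|_{\partial\Omega})}.
\end{equation}
Other choices of the splitting, of the lifts or of the coordinates only multiply the loop by constant invertible matrices and by positive functions. Hence $W(l,X)$ is well defined.

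\subsection{Filling in the loop}

\begin{theorem}\label{EW}
If $X$ is non-singular along a real line $l\subset X$ and $N_l$ is balanced, then $W(l,X)=\ind(l,X)$.
\end{theorem}

\begin{proof}
Neither \eqref{weight} nor $\sgn\det A_C$ changes under a small perturbation of $\Phi$. By Lemma \ref{density} we may therefore assume that $C$ is ordinary.

The matrix $\Phi$ maps $\Omega\smallsetminus B$ to $\FF$, and in $\Omega\smallsetminus B$ the circle $\partial\Omega$ is homologous to the sum of small circles $\gamma_b$ around the points $b\in B\cap\Omega$. By Corollary \ref{parity}, it suffices to prove that $w(\Phi|_{\gamma_b})\equiv m(b)\bmod2$.

The row and column operations of Lemma \ref{local} are defined on the whole disc bounded by $\gamma_b$, so they are homotopic to constant ones. Hence we may replace $\Phi$ by \eqref{model}. The resulting loop in $\SO_n$ lies in the standard subgroup $\SO_2$ and rotates with the vector $g=(g_1,g_2)$. Since $\pi_1(\SO_2)\to\pi_1(\SO_n)$ is onto, $w(\Phi|_{\gamma_b})$ is the parity of the local degree of the real map $g$ at $b$. This is the parity of the number of real solutions of $g=y$ near $b$, for a small generic $y\in\R^2$. There are $m(b)$ complex solutions near $b$, and the imaginary ones come in conjugate pairs.
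\end{proof}

\section{Il ritorno di Segre}\label{segre}

\subsection{The index}\label{segre-def}
We recall the definition from \cite{FK} in terms of binary forms. Since $\det A_C\ne0$, the $p_i$ span an $n$-dimensional subspace $U\subset V_{2n-2}$. A projective subspace $M\subset P^{n-1}$ of codimension $2$ corresponds, via the hyperplanes containing it, to a $2$-dimensional subspace $U_M\subset U$. We call $M$ a {\it secant} of $C$ if the greatest common divisor $d$ of the forms in $U_M$ has degree $2n-4$. Then $U_M=d\cdot\Pi_M$, where the {\it residual pencil} $\Pi_M\subset V_2$ has no base points. This pencil defines a double covering $P^1\to P^1$, whose deck transformation is the {\it Segre involution}. For real $M$ one puts $\Sw(M)=1$ if the two fixed points of the involution are real, and $\Sw(M)=-1$ otherwise.

The {\it multiplicity} $m(M)$ of an isolated secant is the local intersection number, at the point $dV_2$ of the Grassmannian of $3$-dimensional subspaces $E\subset V_{2n-2}$, of the subvarieties
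\[
Y_1=\{d'V_2\mid 0\ne d'\in V_{2n-4}\},\qquad Y_2=\{E\mid\dim(E\cap U)\ge2\}.
\]
(Passing from $E$ to its annihilator turns them into the cycles $A_\Gamma$ and $B_\Lambda$ of \cite{FK}.) If $C$ has finitely many secants, the {\it Segre index} is
\begin{equation}\label{index}
S(l,X)=\prod_{M\text{ real}}\Sw(M)^{m(M)} .
\end{equation}
For the other $C\in\PP$ it is defined by continuity, which we justify below. If $n=2$, the only secant is the empty subspace, and \eqref{index} is Segre's sign of a line on a cubic surface.

\subsection{Secants as points of the plane}
We regard $z\in\C^3$ as the linear functional on $V_2$ that takes the values $z_0,z_1,z_2$ on $u^2,uv,v^2$. Then $\Phi(z)$ is obtained by applying $z$ to the entries of $\varphi$, and $Q$ consists of the evaluations at points of $P^1$. For $d\in V_{2n-4}$ put
\[
\mu(d)\colon V_2\to V_{2n-2}/U,\qquad a\mapsto da \bmod U .
\]

\begin{lemma}\label{duality}
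There is a real isomorphism $V_{2n-2}/U\cong\C^{n-1}$ for which the following sequence is exact:
\[
0\to V_{2n-4}\xrightarrow{\ \mu\ }V_2^*\otimes\C^{n-1}\xrightarrow{\ z\otimes t\,\mapsto\,\Phi(z)t\ }\C^n .
\]
\end{lemma}

\begin{proof}
Twist \eqref{normal} by $\OO(-1)$ and by $\OO(-3)$ and take cohomology. This gives an isomorphism $\delta\colon V_{2n-2}/U\to H^1(\OO(-2))^{n-1}=\C^{n-1}$ and an exact sequence
\[
0\to V_{2n-4}\xrightarrow{\ \delta'\ }H^1(\OO(-4))^{n-1}\xrightarrow{\ \varphi\ }H^1(\OO(-2))^n .
\]
By Serre duality $H^1(\OO(-4))=V_2^*$, and the product of $z\in V_2^*$ with $a\in V_2$ is $z(a)\in\C=H^1(\OO(-2))$. So the last arrow is $z\otimes t\mapsto\Phi(z)t$. Connecting homomorphisms commute with multiplication by $a$, so $\delta'(d)(a)=\delta(da)$. That is, $\delta'=\mu$.
\end{proof}

\begin{proposition}\label{dictionary}
There is a bijection, commuting with complex conjugation, between the secants $M$ of $C$ and the points $(b,t)\in Z$, under which $\Pi_M=\ker b$. If $Z$ is finite, then $m(M)=m(b)$.
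\end{proposition}

\begin{proof}
An inclusion $d'V_2\subset dV_2$ forces $d'\in\C d$. So the map $[d]\mapsto dV_2$ and its differential are injective, and $Y_1\cong P(V_{2n-4})$. The Schubert variety $Y_2$ is cut out by the $2\times2$ minors of the map $E\to V_{2n-2}/U$, and is smooth where this map has rank $1$. Thus the scheme $Y_1\cap Y_2$ is cut out in $P(V_{2n-4})$ by the $2\times2$ minors of $\mu(d)$. In $P(V_2^*\otimes\C^{n-1})$ the $2\times2$ minors define the variety $P^2\times P^{n-2}$ of tensors $z\otimes t$. By Lemma \ref{duality}, $\mu$ is therefore a real isomorphism of schemes
\[
Y_1\cap Y_2\cong Z .
\]

Let $\mu(d)=b\otimes t\ne0$. Then $dV_2\cap U=d\cdot\ker b$, and the pencil $\ker b$ has no base points because $b\notin Q$. So $dV_2\cap U=U_M$ for a secant $M$ with greatest common divisor $d$ and residual pencil $\ker b$. Conversely, if $M$ is a secant with greatest common divisor $d$, then $U_M\subset dV_2\cap U$. Hence $dV_2\in Y_1\cap Y_2$, and $M$ is the secant just constructed from $d$. This is the required bijection.

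Both $Y_1$ and $Y_2$ are smooth at their common points. If $Z$ is finite, each local intersection number is thus the length of $Y_1\cap Y_2$ at the point in question \cite[Proposition 8.2]{Fulton}. By Lemma \ref{local}, this length is $m(b)$.
\end{proof}

\begin{theorem}\label{ES}
The product \eqref{index} has a unique continuous extension to $\PP$. If $X$ is non-singular along a real line $l\subset X$ and $N_l$ is balanced, then $S(l,X)=\ind(l,X)$.
\end{theorem}

\begin{proof}
By Proposition \ref{dictionary}, the curves with finitely many secants are the ordinary ones. For such a curve, real secants $M$ correspond to real points $b\in B$. The fixed points of the Segre involution are the zeros of the squares $(\alpha u+\beta v)^2$ that belong to $\Pi_M=\ker b$. These squares are found from the equation
\[
b_0\alpha^2+2b_1\alpha\beta+b_2\beta^2=0,
\]
whose discriminant is $4q(b)$. So $\Sw(M)=-1$ exactly when $b\in\Omega$. Hence \eqref{index} equals $(-1)^\nu$, which is $\sgn\det A_C$ by Corollary \ref{parity}.

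The function $\sgn\det A_C$ is continuous on all of $\PP$, and ordinary curves are dense by Lemma \ref{density}. It is therefore the unique continuous extension of \eqref{index}.
\end{proof}

\section{Two by-products}\label{remarks}

\subsection{The Castelnuovo count}
By Lemma \ref{interpolation} and Proposition \ref{dictionary}, the multiplicities of all secants of an ordinary curve add up to $\dim\R[B]=\dim R_{n-2}=\binom n2$. This is the case of Castelnuovo's formula used in \cite{FK}. Moreover, $p=f|_Q$ exhibits $C$ as the image of $Q$ under the linear system of curves of degree $n-1$ through $B$. So the plane model of \cite[Section 6]{FK} exists for every ordinary curve, provided $B$ is allowed to be non-reduced.

\subsection{Other fields}
The proofs of Propositions \ref{formula} and \ref{dictionary} do not use the ordering of $\R$, and apply over any infinite field $k$. The product in \eqref{product} is then the norm of $q/h^2$ from $k[B]$ to $k$. If $\operatorname{char}k\ne2$, the fixed points of the involution attached to $b$ generate the extension $k(b)\bigl(\sqrt{q(b)/h(b)^2}\bigr)$ of $k(b)$. For reduced $B$, this recovers the equality up to squares on which the main theorem of \cite{EMP} rests.

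\begin{thebibliography}{EMP}

\bibitem[DK]{DK} I.~Dolgachev, M.~Kapranov, {\it Schur quadrics, cubic surfaces and rank $2$ vector bundles over the projective plane}, Ast\'erisque 218 (1993), 111--144.

\bibitem[ES]{ES} D.~Eisenbud, F.-O.~Schreyer, {\it Resultants and Chow forms via exterior syzygies} (with an appendix by J.~Weyman), J. Amer. Math. Soc. 16 (2003), 537--579.

\bibitem[EMP]{EMP} F.~Espreafico, S.~McKean, S.~Pauli, {\it Quadratic Segre indices}, arXiv:2506.01547.

\bibitem[FK1]{abundance} S.~Finashin, V.~Kharlamov, {\it Abundance of real lines on real projective hypersurfaces}, Int. Math. Res. Not. (2013), no.~16, 3639--3646.

\bibitem[FK2]{FK} S.~Finashin, V.~Kharlamov, {\it Segre indices and Welschinger weights as options for invariant count of real lines}, Int. Math. Res. Not. (2021), no.~6, 4051--4078; arXiv:1901.06586.

\bibitem[F]{Fulton} W.~Fulton, {\it Intersection Theory}, 2nd ed., Springer, 1998.

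\bibitem[H]{Harris} J.~Harris, {\it Galois groups of enumerative problems}, Duke Math. J. 46 (1979), 685--724.

\bibitem[KW]{KW} J.~L.~Kass, K.~Wickelgren, {\it An arithmetic count of the lines on a smooth cubic surface}, Compos. Math. 157 (2021), 677--709.

\bibitem[MS]{MS} J.~Milnor, J.~Stasheff, {\it Characteristic Classes}, Princeton University Press, 1974.

\bibitem[OT]{OT} C.~Okonek, A.~Teleman, {\it Intrinsic signs and lower bounds in real algebraic geometry}, J. Reine Angew. Math. 688 (2014), 219--241.

\bibitem[P]{Pauli} S.~Pauli, {\it Quadratic types and the dynamic Euler number of lines on a quintic threefold}, Adv. Math. 405 (2022), 108508.

\end{thebibliography}

\end{document}
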